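\documentclass[11pt,letterpaper,reqno,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\OH}{\mathrm{O}_{\mathrm{Hdg}}}
\newcommand{\PW}{\PP(1,2,2,3,3)}
\newcommand{\Gm}{\CC^{\times}}

\begin{document}

\title[Orbits and curves on surfaces with $K^2=p_g=1$]{Automorphisms and Hodge
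isometries of surfaces with $K^2=p_g=1$ via orbits and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14J50, 14J29, 14C30.\\
\mbox{\hspace{11pt}}{\it Key words}: surface of general type, automorphism group,
B\'ezout's theorem, root system, Torelli problem.}

\begin{abstract}
Duque Franco, Liendo and Montero showed that a minimal complex surface of general
type with $K^2=p_g=1$ has at most $72$ automorphisms, found all surfaces with
exactly $72$, and proved that the smooth canonical models among them have many Hodge
isometries not induced by automorphisms. We give short proofs of these results.
The bound comes from one application of B\'ezout's theorem to an orbit, the
classification from the symmetries of five points on a line, and the Hodge
isometries from explicit curves of arithmetic genus one.
\end{abstract}
\maketitle

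%----------------------------------------------------------------------
\section*{Introduction}
%----------------------------------------------------------------------

Minimal surfaces of general type with $K^2=p_g=1$ are a classical testing ground for
Torelli questions. Catanese \cite{Cat79,Cat80} described their canonical models as
intersections of two sextics in $\PW$ and showed that their period map is not
injective. Usui \cite{Usu81,Usu82} studied the effect of their automorphisms on the
period map when $K$ is ample. One can also ask whether the Hodge structure of a
single variety recovers its automorphism group. Up to sign, this is so for several
Klein hypersurfaces \cite{GALMV}. Duque Franco, Liendo and Montero \cite{DFLM}
recently showed that it is far from true for the most symmetric surfaces with
$K^2=p_g=1$. The purpose of this paper is to give simpler proofs of their two main
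theorems.

The first theorem identifies the most symmetric surfaces. For comparison, Xiao's
general bound $|\Aut(S)|\leq42^2K_S^2$ \cite{Xia94,Xia95} gives $1764$, and for
$K^2=1$, $p_g=2$ the bound is $200$ \cite{Wen21,Zha26}. We work over $\CC$, and
$x_0,x_1,x_2,z_3,z_4$ denote coordinates of weights $1,2,2,3,3$.

\begin{introthm}[\cite{DFLM}]
\label{thm:A}
A minimal surface of general type $S$ with $K_S^2=p_g(S)=1$ satisfies
$|\Aut(S)|\leq72$. The surfaces with $|\Aut(S)|=72$ are exactly the minimal
resolutions of the following surfaces in $\PW$, where
$r\in\Gm\smallsetminus\{\pm1\}$:
\begin{align*}
X_{2D_4}&\colon\quad z_3^2+x_0^6+x_1^3+x_2^3=z_4^2+x_1^3-x_2^3=0,\\
X_{3A_2}&\colon\quad z_3^2+x_0^6+x_1^3-x_2^3=z_4^2+x_0^6+x_1^3+x_2^3=0,\\
X_r&\colon\quad z_3^2+rx_0^6+x_1^3-r^2x_2^3=z_4^2+x_0^6+x_1^3-x_2^3=0.
\end{align*}
Their singularities and automorphism groups are
\[
\begin{array}{lll}
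X_{2D_4}&\text{two points of type }D_4\quad&((\ZZ/3\ZZ)^2\rtimes\ZZ/4\ZZ)\times\ZZ/2\ZZ,\\
X_{3A_2}&\text{three points of type }A_2\quad&(\ZZ/3\ZZ)^2\times\mathbf D_4,\\
X_r&\text{none}&(\ZZ/6\ZZ\times\ZZ/6\ZZ)\rtimes\ZZ/2\ZZ,
\end{array}
\]
where $\mathbf D_4$ is dihedral of order eight and, in both semidirect products, a
generator of the last factor swaps the two cyclic factors. These surfaces are
pairwise non-isomorphic, except that $X_r\simeq X_{1/r}$.
\end{introthm}

The proof in \cite{DFLM} splits $|\Aut(S)|$ into three factors and bounds them by
cases, with a separate study of character lattices for a degenerate class of
equations. We instead place a free orbit of a subgroup of index at most two inside
the solution set of four equations, which has at most $2\cdot2\cdot3\cdot3=36$
points. This works whenever both sextics involve $x_0$, and the remaining case is
easy. The same count leads to the fact that in an extremal surface both sextics are
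sums of pure powers. Such a surface is encoded by five points of $\PP^1$, and the
three rows of Theorem~\ref{thm:A} correspond to the three nontrivial elements of a
Klein four-group permuting these points.

For the second theorem, let $L$ be the orthogonal complement of the canonical class
$K$ in $\HH^2(X_r,\ZZ)$, and let $\OH(L)$ be the group of isometries of $L$ that
preserve the Hodge decomposition.

\begin{introthm}[\cite{DFLM}]
\label{thm:B}
For every $r\in\Gm\smallsetminus\{\pm1\}$ there is a root system of type
$A_2\sqcup A_2\sqcup D_4\sqcup D_4$ in $\operatorname{NS}(X_r)\cap K^\perp$. Its Weyl
group $W$, which has order $6^2\cdot192^2$, is a subgroup of $\OH(L)$ acting
trivially on $\HH^{2,0}(X_r)$, and
\[|\OH(L)|\geq36\,|W|=47\,775\,744.\]
The group $\Aut(X_r)$ embeds in $\OH(L)$ with index at least $663\,552$, and in
$\OH(L)/\{\pm1\}$ with index at least $331\,776$.
\end{introthm}

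In \cite{DFLM} the roots are obtained indirectly. The characters of the primitive
cohomology are computed from a toric Jacobian ring, and some invariant sublattices
are then identified through discriminant groups and Hermitian lattices over the
Eisenstein integers. We write the roots down: they are the classes $E-K$, for curves
$E$ that appear when a member of the pencil of sextics is factored. This also
produces a third copy of $A_2$, which makes the lower bound immediate and allows it
to be doubled (Remark~\ref{rem:double}). The basis of residues computed in
\cite{DFLM} and the results there for very general $r$ are not needed, and we do not
reprove them.

Apart from textbook facts we use only Catanese's description of the canonical ring.
Several ideas come from earlier work. From \cite{DFLM} we take the linearization and
the subgroup of index at most two in Lemma~\ref{lem:setup}, the explicit generators
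of the groups, and the use of reflections. Lemma~\ref{lem:onesided} adapts arguments
of \cite[Section~2]{DFLM}, and the surface with elliptic singularities that we have
to discard is also discarded there. Bounding a linear group by B\'ezout's theorem is
an old device, used by Bott and Tate for the automorphisms of a form (see
\cite{OS78}). Encoding diagonal equations by a configuration is standard for pencils
of quadrics and for generalized Fermat varieties \cite{HHL}. Our curves are analogues
of the lines and other explicit curves on Fermat surfaces \cite{AS83}, and we separate
them by the usual eigenspace decomposition of a bidouble cover (see \cite{GP}).

Section~\ref{sec:prelim} sets up coordinates. Section~\ref{sec:bound} contains the
bound, and Section~\ref{sec:extremal} completes the proof of Theorem~\ref{thm:A}. The
curves are constructed in Section~\ref{sec:curves}, and Theorem~\ref{thm:B} is deduced
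in Section~\ref{sec:hodge}.

%----------------------------------------------------------------------
\section{Preliminaries}
\label{sec:prelim}
%----------------------------------------------------------------------

Let $R=\bigoplus R_n=\CC[x_0,x_1,x_2,z_3,z_4]$, graded by the weights $1,2,2,3,3$. The
singular locus of $\PW=\operatorname{Proj}R$ consists of the lines
$\{x_0=z_3=z_4=0\}$ and $\{x_0=x_1=x_2=0\}$, which we call the \emph{singular lines}.
Away from them $\Gm$ acts freely on the affine cone. We fix a primitive cube root of
unity $\zeta$.

\begin{theorem}[{Catanese \cite[Propositions~1.5, 1.6, Theorems~1.7, 2.2]{Cat80}}]
\label{thm:cat}
A minimal surface of general type $S$ with $K_S^2=p_g(S)=1$ is simply connected, and
its canonical ring is $R/(f,g)$ with $f,g\in R_6$. Its canonical model $X=V(f,g)$ is a
complete intersection disjoint from the singular lines. Conversely, every complete
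intersection of two sextics that is disjoint from the singular lines and has at most
rational double points is the canonical model of such a surface.
\end{theorem}

Let $X$ be such a canonical model. The group $\Gamma=\Aut(X)=\Aut(S)$ is finite. We
call $\langle f,g\rangle\subset R_6$ the \emph{pencil} of $X$. An isomorphism of
canonical models induces a graded isomorphism of canonical rings. Since there are no
relations below degree six, this lifts uniquely to a graded automorphism of $R$
carrying one pencil to the other. After multiplying $R_n$ by $t^n$ for a unique
$t\in\Gm$, the lift fixes $x_0$. In this way $\Gamma$ is identified with the group of
graded automorphisms of $R$ that fix $x_0$ and preserve the pencil.

\begin{lemma}
\label{lem:setup}
The generators of $R$ and of the pencil can be chosen so that
\[f=z_3^2+C(x_1,x_2)+\sum_{k=1}^6x_0^kf_k,\qquad
g=z_4^2+D(x_1,x_2)+\sum_{k=1}^6x_0^kg_k,\]
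with $f_k,g_k\in\CC[x_1,x_2,z_3,z_4]$ of weighted degree $6-k$, and the following hold.
\begin{enumerate}[(1)]
\item The cubic forms $C,D$ have no common zero in $\PP^1$, and the $f_k,g_k$ are not
all zero.
\item $\Gamma$ preserves $\langle x_1,x_2\rangle$ and permutes the lines $\CC z_3$,
$\CC z_4$.
\item Let $\Gamma_1$ be the subgroup, of index at most two, that preserves both lines,
and let $\mu,\nu$ be its characters on $z_3,z_4$. Then $\Gamma_1$ multiplies $C$ and
every $f_k$ by $\mu^2$, and $D$ and every $g_k$ by $\nu^2$. An element outside
$\Gamma_1$ exchanges $f_k$ and $g_k$ up to nonzero factors.
\end{enumerate}
\end{lemma}

\begin{proof}
By Maschke's theorem we can take $\langle x_1,x_2\rangle$ and $\langle z_3,z_4\rangle$
to be $\Gamma$-stable complements of $x_0R_1$ in $R_2$ and of $x_0R_2$ in $R_3$.
Modulo $x_0$, a sextic is a quadratic form in $z_3,z_4$ plus a cubic form in
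$x_1,x_2$. As $X$ misses the singular lines, the quadratic parts of $f,g$ have no
common zero, and neither do the cubic parts. A base-point-free pencil of binary
quadratic forms contains exactly two squares up to scalars, since a double cover
$\PP^1\to\PP^1$ has two ramification points. Call them $z_3^2,z_4^2$, and let $f,g$ be
the corresponding members of the pencil of $X$. Then $\Gamma$ permutes
$\CC z_3,\CC z_4$, and permutes $\CC f,\CC g$ in the same way. In particular
$\Gamma_1$ multiplies $f$ by $\mu^2$ and $g$ by $\nu^2$, and comparing the parts of each
degree in $x_0$ gives (3). Finally, if $f$ and $g$ did not involve $x_0$, rescaling
$x_0$ would give infinitely many automorphisms.
\end{proof}

%----------------------------------------------------------------------
\section{The bound on the number of automorphisms}
\label{sec:bound}
%----------------------------------------------------------------------

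We use the coordinates of Lemma~\ref{lem:setup}. The following count is the main step.

\begin{lemma}
\label{lem:count}
If $f_k\neq0$ and $g_l\neq0$ for some $k,l\geq1$, then $|\Gamma_1|\leq36$. If moreover
$k,l<6$, then $|\Gamma_1|<36$.
\end{lemma}

\begin{proof}
The finite group $\Gamma_1$ acts linearly and faithfully on the space $\CC^4$ with
coordinates $x_1,x_2,z_3,z_4$. Choose $q\in\CC^4$ with trivial stabilizer and
$f_k(q)g_l(q)\neq0$. The functions $z_3^2/f_k$, $C/f_k$, $z_4^2/g_l$, $D/g_l$ are
invariant. If $c_1,\dots,c_4$ are their values at $q$, the whole orbit of $q$ satisfies
\begin{equation}
\label{eq:system}
z_3^2=c_1f_k,\qquad C=c_2f_k,\qquad z_4^2=c_3g_l,\qquad D=c_4g_l.
\end{equation}
The right hand sides have smaller weighted degree than the left hand sides. By
induction on the degree, the algebra defined by \eqref{eq:system} is therefore spanned
by a monomial basis of $\CC[x_1,x_2,z_3,z_4]/(z_3^2,z_4^2,C,D)$. This has
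$2\cdot2\cdot9=36$ elements, because $C,D$ are coprime cubics. So \eqref{eq:system} has
at most $36$ solutions. If $k,l<6$, the origin is a solution that does not lie in the
orbit of $q$.
\end{proof}

Up to exchanging $f$ and $g$, only one case is not covered by this lemma.

\begin{lemma}
\label{lem:onesided}
If $g=z_4^2+D$, then $\Gamma=\Gamma_1$ and $|\Gamma|\leq72$. If equality holds, then
$f_1=\dots=f_5=0$ and $\mu^2=\nu^4=1$.
\end{lemma}

\begin{proof}
Some $f_k$ is nonzero while $g_k=0$, so $\Gamma=\Gamma_1$. If $D$ had a repeated linear
factor $\ell$, the gradient of $g$ would vanish along the curve $\{\ell=z_4=f=0\}$ of
$X$, contradicting normality. So $\Gamma$ permutes the three distinct roots of $D$. The
kernel $Z$ of this action acts on $\langle x_1,x_2\rangle$ by scalars $t$, with
$t^3=\mu^2=\nu^2$.

Take a monomial $m$ occurring in some $f_k$. It has degree $6-k<6$, so it contains at
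most one factor $z_3$ or $z_4$. Put $\lambda=\nu/t$ if $z_4$ divides $m$, and
$\lambda=\mu/t$ otherwise. Then $t=\lambda^2$ and $\mu,\nu\in\{\pm\lambda^3\}$, and $Z$
multiplies $m$ by $\lambda^{6-k}$. It also multiplies $m$ by $\mu^2=\lambda^6$, so
$\lambda^k=1$. An element of $Z$ is determined by $\lambda$ and the sign $\mu/\nu$.
Hence $|Z|\leq2k$ and $|\Gamma|\leq6\cdot2k\leq72$.

Equality forces $\Gamma/Z\simeq\mathfrak S_3$, and $k=6$ whenever $f_k\neq0$. As $f_6$
is a nonzero constant, $\mu^2=1$. Then $\nu^2$ is trivial on $Z$, so it is a character
of $\mathfrak S_3$, and $\nu^4=1$.
\end{proof}

We say that $X$ is \emph{diagonal} if $f$ and $g$ are linear combinations of
\[m_0=x_0^6,\qquad m_1=x_1^3,\qquad m_2=x_2^3,\qquad m_3=z_3^2,\qquad m_4=z_4^2.\]

\begin{theorem}
\label{thm:bound}
We have $|\Gamma|\leq72$. If $|\Gamma|=72$, then $X$ is diagonal in suitable
coordinates.
\end{theorem}

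\begin{proof}
The bound follows from the two lemmas. Suppose $|\Gamma|=72$. We claim that
\[f=z_3^2+C+f_6x_0^6,\qquad g=z_4^2+D+g_6x_0^6,\qquad
\mu^4=\nu^4=1\ \text{ on }\Gamma_1.\]
If one of $f,g$ does not involve $x_0$, this is Lemma~\ref{lem:onesided}. Otherwise
$|\Gamma_1|=36$ and $\Gamma\neq\Gamma_1$, so $f_k\neq0$ exactly when $g_k\neq0$. By
Lemma~\ref{lem:count} with $k=l$, this happens only for $k=6$. Then $f_6,g_6$ are
nonzero constants and $\mu^2=\nu^2=1$, which proves the claim.

A Sylow $3$-subgroup $P$ of $\Gamma$ has order nine and lies in $\Gamma_1$. By the claim
it fixes $z_3,z_4$, hence also $C,D$, and it acts faithfully on
$\langle x_1,x_2\rangle$. Being abelian, it acts diagonally after a linear change of
$x_1,x_2$. Since $C,D$ have no common zero, each of $x_1^3,x_2^3$ occurs in $C$ or in
$D$, and so is fixed by $P$. Thus $P$ consists of all nine maps
$(x_1,x_2)\mapsto(\zeta^ix_1,\zeta^jx_2)$, and its invariants $C,D$ lie in
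$\langle x_1^3,x_2^3\rangle$.
\end{proof}

%----------------------------------------------------------------------
\section{The surfaces with $72$ automorphisms}
\label{sec:extremal}
%----------------------------------------------------------------------

Consider diagonal equations $f=\sum a_im_i$, $g=\sum b_im_i$ such that every
$(a_i,b_i)$ is nonzero, and such that the points $p_i=a_i/b_i\in\PP^1$ satisfy
$p_1\neq p_2$ and $p_3\neq p_4$. The last two conditions say that $V(f,g)$ misses the
singular lines, and by Lemma~\ref{lem:setup}(1) all the conditions hold for a diagonal
canonical model. The \emph{configuration} $(p_0,\dots,p_4)$ determines the equations up
to rescaling the variables, and a change of basis of the pencil moves it by a M\"obius
transformation. The surfaces of Theorem~\ref{thm:A} have the configurations
\begin{equation}
\label{eq:conf}
X_{2D_4}\colon(\infty,1,-1,\infty,0),\qquad X_{3A_2}\colon(1,1,-1,\infty,0),\qquad
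X_r\colon(r,1,r^2,\infty,0).
\end{equation}
Let $\sigma_i$ multiply $x_i$ by $\zeta$ for $i=1,2$, and let $\varepsilon_j$ change the
sign of $z_j$ for $j=3,4$. These four maps generate a group $G$ of order $36$, which
acts on every diagonal surface. The next two lemmas read the isomorphisms and the
singularities from the configuration.

\begin{lemma}
\label{lem:monomial}
An isomorphism between diagonal canonical models $X,X'$ rescales the variables and
permutes them by some $\pi\in\langle(12),(34)\rangle$. A given $\pi$ occurs if and only
if some M\"obius transformation sends $p_i$ to $p'_{\pi(i)}$ for all $i$. The
automorphisms of $X$ with $\pi=1$ form the group $G$.
\end{lemma}

\begin{proof}
Modulo $x_0$, the isomorphism preserves $\langle x_1^3,x_2^3\rangle$ and
$\langle z_3^2,z_4^2\rangle$. These spaces contain no powers of linear forms besides the
obvious ones, so the isomorphism has the form
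\[x_0\mapsto x_0,\qquad x_i\mapsto\lambda_ix_{\pi(i)}+c_ix_0^2,\qquad
z_j\mapsto\lambda_jz_{\pi(j)}+x_0\ell_j\qquad(\ell_j\in R_2).\]
The image of a member of the pencil involves only pure powers. Its terms linear in
$z_{\pi(j)}$ show that $\ell_j=0$, and then the coefficient of $x_0^2x_{\pi(i)}^2$
shows that $c_i=0$. This proves the first assertion, and the second follows.

An automorphism with $\pi=1$ multiplies each $m_i$ by some $t_i$, with $t_0=1$. The
$2\times2$ matrix by which it acts on $(f,g)$ has $(a_i,b_i)$ as an eigenvector with
eigenvalue $t_i$. At least three of the $p_i$ are distinct, since otherwise the pencil
is spanned by two sextics in disjoint sets of variables and $\Gamma$ is infinite. So
the matrix is scalar and all $t_i=1$.
\end{proof}

\begin{lemma}
\label{lem:sing}
A point of a diagonal surface is singular if and only if the $p_i$ corresponding to its
nonzero coordinates are all equal. Every point has at least two nonzero coordinates. If
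a value $p$ is taken by exactly two points $p_i,p_j$, then each corresponding singular
point is analytically isomorphic to $\{\sum_{k\neq i,j}m_k=0\}\subset\CC^3$.
\end{lemma}

\begin{proof}
A point is singular exactly when some nonzero member of the pencil has zero gradient
there. The member $f-pg$, to be read as $g$ for $p=\infty$, involves precisely the
$m_k$ with $p_k\neq p$. This gives the first assertion, and the second holds because
$(a_i,b_i)\neq0$. For the third, setting the $i$-th coordinate equal to $1$ gives a
local chart. Any other member of the pencil can be solved for the $j$-th coordinate,
and what remains is the equation $f-pg=0$ in the other three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The bound is Theorem~\ref{thm:bound}. Suppose $|\Gamma|=72$. Then $X$ is diagonal and
$\Gamma\neq G$, so by Lemma~\ref{lem:monomial} there are $\pi\neq1$ and a M\"obius
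transformation $\gamma$ with $\gamma(p_i)=p_{\pi(i)}$. Choose a coordinate $t$ on
$\PP^1$ with $p_3=\infty$ and $p_4=0$. We may still rescale $t$, exchange $p_1$ and
$p_2$, and exchange $p_3$ and $p_4$ while replacing $t$ by $1/t$.
\begin{enumerate}[(i)]
\item If $\pi=(12)$, then $\gamma$ fixes $0,\infty$ and swaps $p_1,p_2$. So
$\gamma(t)=-t$, $p_2=-p_1$ and $p_0\in\{0,\infty\}$. This gives $X_{2D_4}$.
\item If $\pi=(34)$, we may assume $\gamma(t)=1/t$. Its fixed points $p_0,p_1,p_2$ lie
in $\{\pm1\}$, and $p_1\neq p_2$. This gives $X_{3A_2}$.
\item If $\pi=(12)(34)$, then $\gamma(t)=p_0^2/t$ with $p_0\neq0,\infty$. If
$\{p_1,p_2\}=\{0,\infty\}$, Lemma~\ref{lem:sing} gives a singular point of the form
$z^2+y^3+x^6=0$, which is not a rational double point. So we may take $p_1=1$. Then
$p_2=r^2\neq1$ with $r=p_0$, which gives $X_r$.
\end{enumerate}

Conversely, apply Lemma~\ref{lem:sing} to \eqref{eq:conf}. The five points of $X_r$ are
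distinct, so $X_r$ is smooth. The surface $X_{2D_4}$ is singular at the two points
$(1:0:0:\pm\sqrt{-1}:0)$, where it is $x_1^3+x_2^3+z_4^2=0$, of type $D_4$. The surface
$X_{3A_2}$ is singular at the three points $(1:-\zeta^i:0:0:0)$, where it is
$x_2^3+z_3^2+z_4^2=0$, of type $A_2$. By Theorem~\ref{thm:cat} they are all canonical
models. Each has an automorphism $\iota\notin G$, which sends $(x_1,x_2,z_3,z_4)$ to
\[(x_2,\,x_1,\,z_3,\,\sqrt{-1}\,z_4),\qquad(x_1,\,-x_2,\,z_4,\,z_3),\qquad
(-\theta^2x_2,\,-\theta^{-2}x_1,\,\theta^3z_4,\,\theta^{-3}z_3)\]
on $X_{2D_4}$, $X_{3A_2}$, $X_r$ respectively, where $\theta^6=r$. By the bound,
$\Gamma=\langle G,\iota\rangle$ has order exactly $72$. We have $\iota^2=\varepsilon_4$
in the first case and $\iota^2=1$ in the other two, and the formulas show that $\Gamma$
is respectively
\[(\langle\sigma_1,\sigma_2\rangle\rtimes\langle\iota\rangle)\times\langle\varepsilon_3\rangle,
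\qquad\langle\sigma_1,\sigma_2\rangle\times\langle\varepsilon_3,\iota\rangle,\qquad
(\langle\sigma_1\varepsilon_3\rangle\times\langle\sigma_2\varepsilon_4\rangle)\rtimes\langle\iota\rangle.\]
These are the stated groups.

The three types are distinguished by their singularities. An isomorphism between two
surfaces $X_r$ gives a M\"obius transformation $t\mapsto ct^{\pm1}$, so it preserves the
set $\{p_0/p_1,\,p_0/p_2\}=\{r,1/r\}$. Finally, $t\mapsto1/t$ with $\pi=(34)$ gives
$X_r\simeq X_{1/r}$.
\end{proof}

%----------------------------------------------------------------------
\section{Curves of genus one on $X_r$}
\label{sec:curves}
%----------------------------------------------------------------------

From now on $X=X_r$, with
\[f=z_3^2+rx_0^6+x_1^3-r^2x_2^3,\qquad g=z_4^2+x_0^6+x_1^3-x_2^3.\]
A \emph{root} is a class in $\operatorname{NS}(X)\cap K^\perp$ of square $-2$. All our
roots come from one construction.

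\begin{lemma}
\label{lem:curve}
Let $\ell\in R_2$ and $h\in R_3$ be not divisible by $x_0$, and suppose that the ideal
$(\ell,h)$ contains a nonzero member of the pencil. Then $E=X\cap\{\ell=h=0\}$ is an
integral curve with $K\cdot E=1$ and $E^2=-1$. Hence $E-K$ is a root.
\end{lemma}

\begin{proof}
Complete $x_0,\ell,h$ to a system of generators of $R$ by $y\in R_2$ and $w\in R_3$.
Then $E$ is cut out by a single sextic in the plane $\{\ell=h=0\}=\PP(1,2,3)$ with
coordinates $x_0,y,w$. The points $(0:1:0)$ and $(0:0:1)$ lie on the singular lines, so
they are not on $E$, and both $y^3$ and $w^2$ occur in this sextic. It is thus a
Weierstrass equation, and $E$ is integral of arithmetic genus one, with
$K\cdot E=6/(1\cdot2\cdot3)=1$. Adjunction gives $E^2=-1$. Since $K^2=1$, we get
$K\cdot(E-K)=0$ and $(E-K)^2=-2$.
\end{proof}

The proof also shows that a form of degree at most three vanishes on $E$ only if it
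lies in $(\ell,h)$, so the curves listed below are distinct. As $K$ is ample and
$K^2=1$, an effective divisor in $|nK|$ that contains $n$ of these curves is their sum.
In particular, suppose that a member of the pencil is congruent to $h\bar h$ modulo
$\ell$, where $h,\bar h$ are not proportional modulo $\ell$. The curves $E,\bar E$
defined by $(\ell,h)$ and $(\ell,\bar h)$ then satisfy
\begin{equation}
\label{eq:pair}
E+\bar E=\dv(\ell)\sim2K,\qquad\text{so}\qquad\bar E-K=-(E-K).
\end{equation}

\begin{proposition}
\label{prop:roots}
The lattice $\operatorname{NS}(X)\cap K^\perp$ contains five pairwise orthogonal root
systems, three of type $A_2$ and two of type $D_4$. The pair
$(\varepsilon_3,\varepsilon_4)$ acts by $(-1,-1)$ on the first three, and by $(-1,1)$
and $(1,-1)$ on the last two.
\end{proposition}

\begin{proof}
\emph{The systems $A_2$.} For $k=0,1,2$, the member of the pencil that omits $x_k$ is,
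respectively,
\begin{align*}
f-rg&=z_3^2-rz_4^2+(1-r)(x_1^3+rx_2^3),\\
f-g&=z_3^2-z_4^2+(r-1)(x_0^6-(1+r)x_2^3),\\
f-r^2g&=z_3^2-r^2z_4^2+(1-r)(rx_0^6+(1+r)x_1^3).
\end{align*}
Each has the form $h\bar h+\ell_1\ell_2\ell_3$, with $h,\bar h=z_3\mp cz_4$, $c\neq0$,
and pairwise non-proportional $\ell_i\in R_2$ not divisible by $x_0$. The curves
$E_i=X\cap\{\ell_i=h=0\}$ satisfy $E_1+E_2+E_3=\dv(h)\sim3K$. So the three roots
$E_i-K$ add up to zero. Their pairwise products are therefore $1$, and they generate a
root system $\Phi_k$ of type $A_2$. Both $\varepsilon_3$ and $\varepsilon_4$ exchange
$E_i$ and $\bar E_i$, so they act on $\Phi_k$ by $-1$, by \eqref{eq:pair}.

For $k=1,2$, the automorphism $\sigma_k$ preserves each of the three curves of $\Phi_k$
and permutes cyclically the three curves of $\Phi_j$ for $j\neq k$. A root of $\Phi_k$
thus has the same product with three roots of $\Phi_j$ whose sum is zero. So
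$\Phi_0,\Phi_1,\Phi_2$ are pairwise orthogonal.

\smallskip
\emph{The systems $D_4$.} For suitable multiples $u,v,z$ of $x_1,x_2,z_3$, the sextic
$f$ is proportional to $z^2-(x_0^6+u^3+v^3)$. Let $c_1,c_2,c_3$ be the cube roots of
$-4$, choose $d_i$ with $d_i^2=3c_i/4$, and put
\[\ell_0=u+\zeta v,\quad s_0=x_0^3,\qquad\quad
\ell_i=u+v-c_ix_0^2,\quad s_i=d_ix_0(u-v)\quad(i=1,2,3).\]
Then $x_0^6+u^3+v^3\equiv s_i^2\pmod{\ell_i}$ for $i=0,\dots,3$. For $i=0$ this is
clear, and for $i\geq1$ it follows from the identity
$4(u^3+v^3)=(u+v)^3+3(u+v)(u-v)^2$. We obtain curves
\[E_i=X\cap\{\ell_i=0,\ z=s_i\},\qquad\bar E_i=X\cap\{\ell_i=0,\ z=-s_i\}\]
and roots $\alpha_i=E_i-K$. By \eqref{eq:pair}, for $i\neq j$,
\[E_i\cdot E_j+E_i\cdot\bar E_j=2,\qquad\alpha_i\cdot\alpha_j=E_i\cdot E_j-1.\]
So it is enough to see which curves meet. The six curves with $i\geq1$ all contain the
point of $X$ with $x_0=z=u+v=0$. For distinct $i,j\geq1$ both terms of the sum are
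therefore positive, hence equal to $1$, and $\alpha_i\cdot\alpha_j=0$. Next let
$j\geq1$. At a point of $X$ with $\ell_0=\ell_j=0$ we have $x_0\neq0$, for otherwise
$u=v=0$ and the point is on a singular line. Setting $x_0=1$ determines $u$ and $v$,
hence the value of $s_j$, whereas $z=1$ on $E_0$. So at least one of $E_j,\bar E_j$ is
disjoint from $E_0$. Choose the sign of $d_j$ so that $\bar E_j$ is. Then
$E_0\cdot E_j=2$ and $\alpha_0\cdot\alpha_j=1$.

Thus $\alpha_0,\dots,\alpha_3$ are simple roots of a system of type $D_4$. The
involution $\varepsilon_3$ exchanges $E_i$ and $\bar E_i$, and $\varepsilon_4$ preserves
each of them, so they act by $(-1,1)$. The same construction with $g$ and $z_4$ gives a
second system $D_4$, on which they act by $(1,-1)$. Distinct eigenspaces of
$\langle\varepsilon_3,\varepsilon_4\rangle$ are orthogonal, which gives the remaining
orthogonality relations.
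\end{proof}

%----------------------------------------------------------------------
\section{Reflections and Hodge isometries}
\label{sec:hodge}
%----------------------------------------------------------------------

The map $(x_0^2:x_1:x_2)\colon X\to\PP^2$ is a Galois cover with group
$\langle\varepsilon_3,\varepsilon_4\rangle$ and ramification divisor $\dv(x_0z_3z_4)$.
On the chart $x_0=1$ put
\[\omega=\frac{dx_1\wedge dx_2}{z_3z_4}.\]
The form $dx_1\wedge dx_2$ has a triple pole along the line at infinity of $\PP^2$,
whose pull-back is $2\dv(x_0)$. Hence
$\dv(\omega)=-6\dv(x_0)+\dv(x_0z_3z_4)-\dv(z_3z_4/x_0^6)=\dv(x_0)$, and $\omega$ spans
$\HH^{2,0}(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a root $\alpha$, the reflection $\xi\mapsto\xi+(\xi\cdot\alpha)\alpha$ is an
isometry of $L$. As $\alpha$ is algebraic, it fixes $\HH^{2,0}$ and $\HH^{0,2}$
pointwise, so it lies in $\OH(L)$. The reflections in the five systems of
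Proposition~\ref{prop:roots} generate their Weyl group $W\times\mathfrak S_3$. Here $W$
is the Weyl group of the subsystem obtained by omitting $\Phi_0$, and
$|W|=6^2\cdot192^2$.

Let $\chi\colon\OH(L)\to\Gm$ be the character on $\HH^{2,0}$. Its kernel contains
$W\times\mathfrak S_3$. Its image has at least six elements, because
$\sigma_1\varepsilon_3$ multiplies $\omega$ by the primitive sixth root of unity
$-\zeta$. Therefore $|\OH(L)|\geq36\,|W|$.

Now suppose that $\gamma\in\Aut(X)$ acts on $L$ as $\pm1$. By \eqref{eq:pair}, it sends
the class of each of our curves $E$ to that of $E$ or of $\bar E$. An integral curve of
negative square is the only integral curve in its class, so $\gamma$ preserves
$E+\bar E=\dv(\ell)$. Apply this to $\Phi_1$ and $\Phi_2$. The projective transformation
of $\PP^2$ induced by $\gamma$ preserves each of three lines $x_2=cx_0^2$ and each of
three lines $x_1=c'x_0^2$. It fixes their nine intersection points, so it is the
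identity, and $\gamma\in\langle\varepsilon_3,\varepsilon_4\rangle$. By
Proposition~\ref{prop:roots}, each nontrivial element of this group has both
eigenvalues $1$ and $-1$ on $L$. Hence $\gamma=1$.

So $\Aut(X)$ embeds in $\OH(L)$ and in $\OH(L)/\{\pm1\}$. As $|\Aut(X)|=72$, the indices
are at least $36\,|W|/72=663\,552$ and $18\,|W|/72=331\,776$.
\end{proof}

\begin{remark}
\label{rem:double}
The automorphism $\iota\varepsilon_3$ of $X_r$ fixes $\omega$. It conjugates
$\varepsilon_3$ to $\varepsilon_4$, so it moves the first system $D_4$ into the eigenspace
containing the second, and it does not belong to $W\times\mathfrak S_3$. Thus
$|\ker\chi|\geq12\,|W|$, and the three lower bounds in Theorem~\ref{thm:B} can be
doubled.
\end{remark}

\end{document}
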